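\documentclass{amsart}
\usepackage{amssymb}

\title[Local cohomology duality for $tm\!f$]
  {A short proof of the local cohomology theorems \\
   for topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tmf}{tm\!f}
\newcommand{\Tmf}{Tm\!f}
\newcommand{\longto}{\longrightarrow}

\begin{document}

\begin{abstract}
We deduce the local cohomology theorems for $ko$ and $\tmf$, at all primes,
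from the fact that a small module is its own double dual.  The shifts are
read off rationally.  We then recover the differentials and hidden
extensions in the local cohomology spectral sequences.
\end{abstract}

\maketitle

\section{Introduction}

A regular local ring is Gorenstein, and so its local cohomology is a shift
of its Matlis dual.  The connective real $K$-theory and topological modular
forms spectra have far from regular coefficient rings, but as ring spectra
they are regular~\cite{BL14}: the Eilenberg--MacLane spectrum of~$\pi_0$ is
a small module.  The purpose of this paper is to show that their duality
theorems follow from this finiteness property in a few steps.

Fix a prime~$p$, and let $ko$ and $\tmf$ be $p$-completed.  Let
$B \in \pi_8(ko)$ be the Bott class.  In $\pi_*(\tmf)$ let $B$ and~$M$ be
the classes of~\cite{BR21} detected by $c_4$ and~$\Delta^m$, where $m = 8$
for $p=2$, $m = 3$ for $p=3$, and $m = 1$ for $p \ge 5$.  (At $p=3$ the
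class~$M$ is called~$H$ there.)  The local cohomology theorems, as
formulated by Bruner, Greenlees and Rognes~\cite{BGR21}, are the
equivalences
\begin{align}
\Gamma_B ko &\simeq \Sigma^{-5} I_{\bZ_p}(ko) &
\Gamma_{(B,M)} \tmf &\simeq \Sigma^{-22} I_{\bZ_p}(\tmf)
  \label{eq:A} \\
\Gamma_{(p,B)} ko &\simeq \Sigma^{-6} I(ko) &
\Gamma_{(p,B,M)} \tmf &\simeq \Sigma^{-23} I(\tmf)
  \label{eq:BC}
\end{align}
of $ko$- and $\tmf$-modules, where $I_{\bZ_p}$ and~$I$ denote Anderson and
Brown--Comenetz duality.

Three proofs are discussed in~\cite{BGR21}, and each starts from an
auxiliary self-duality that has to be established separately at $p=2$ and
at $p=3$.  The first uses the Mahowald--Rezk theory of
fp-spectra~\cite{MR99} and the self-duality of a finite module over a
subalgebra of the Steenrod algebra.  The second uses the
Spanier--Whitehead self-duality of finite complexes $\Phi$ and~$\Psi$ with
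$\tmf \wedge \Phi \simeq \tmf_1(3)$ and
$\tmf \wedge \Psi \simeq \tmf_0(2)$.  It continues with the Morita theory
of Dwyer, Greenlees and Iyengar~\cite{DGI06}, a uniqueness theorem for
module structures over an endomorphism algebra, and a comparison of
cellularisation with local cohomology.  The third, due to Bruner and
Rognes~\cite[\S10.3, \S10.4, \S13.5]{BR21}, is the most direct earlier
proof known to us.  It establishes duality for $\tmf_1(3)$ and $\tmf_0(2)$
and descends it, again using the self-duality of $\Phi$ and~$\Psi$.  There
is also Stojanoska's approach to the Anderson self-duality of~$\Tmf$ by
Galois descent~\cite{Sto12}, which is related to~\eqref{eq:A}
in~\cite{GS18}.

Our proof requires no auxiliary self-duality, and there is no duality
statement to descend.  Let $R$ be $ko$ or~$\tmf$, and let $k = H\bZ_p$.
Since $k$ is small, its dual $V = F_R(k,R)$ satisfies
$$
k \simeq F_R(V,R) \simeq F_k(V,V) \,,
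$$
and this forces $V \simeq \Sigma^a k$ for some~$a$.  The functor
$F_R(k,-)$ preserves the top homotopy group of a bounded above module.
Hence the top homotopy group of the local cohomology spectrum is
$\bZ_p$ in degree~$a$, and the resulting map to $\Sigma^a I_{\bZ_p} R$ is
an equivalence.  The integer~$a$ can be calculated after inverting~$p$.
The details are given in Section~\ref{sec:gor}, after a review of
definitions in Section~\ref{sec:prelim}.  The facts about $ko$ and~$\tmf$
that we use are listed in Subsection~\ref{subsec:kotmf}.  They are two
finiteness statements and the rational homotopy ring, and all are among
the inputs to~\cite{BGR21}.

The double dual argument is modelled on Grothendieck's characterisation of
dualising complexes over a local ring~\cite[Prop.~V.3.4]{Har66}.  In the
language of commutative algebra, $V$ is a semidualising complex,
cf.~\cite{AIL10}.  General criteria for the invertibility of relative
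dualising objects appear in \cite{BDS16} and~\cite{BHV18}, with further
developments in~\cite{PW25}, and dualising modules over connective ring
spectra are treated in~\cite[\S6.6]{Lur18}.  Constructing the equivalence
from a top homotopy group mirrors the use of a bottom homotopy class
in~\cite[\S4.1]{BGR21}.  Our contribution is to show that these simple
devices suffice to prove \eqref{eq:A} and~\eqref{eq:BC}.

In~\cite{BGR21} the duality theorems are combined with the
Hopkins--Mahowald calculation of $\pi_*(\tmf)$ to determine the local
cohomology spectral sequences.  We carry out this step in Sections
\ref{sec:ko} and~\ref{sec:tmf}, treating $p=2$ and $p=3$ together.  The
nonzero differentials and the additive extensions are found by the
degree and $B$-torsion considerations of~\cite[\S8]{BGR21}.  In place of
charts we identify the abutment as a filtered module, which accounts for
all of the hidden multiplicative extensions at once.

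\section{Local cohomology and dualities} \label{sec:prelim}

Let $R$ be a commutative algebra over the $p$-complete sphere~$S_p$.  An
$R$-module is \emph{small} if it lies in the thick subcategory generated
by~$R$.  The functor $F_R(-,R)$ preserves small modules, and
$X \to F_R(F_R(X,R),R)$ is an equivalence for small~$X$, since both
assertions hold for $X = R$.

\subsection{Local cohomology}

For $x \in \pi_*(R)$ let $\Gamma_x X$ be the homotopy fibre of
$X \to X[1/x]$, and for $J = (x_1, \dots, x_d)$ let
$\Gamma_J X = \Gamma_{x_1} \cdots \Gamma_{x_d} X$.  By construction, the
cofibre of $\Gamma_J X \to X$ has a finite filtration with subquotients of
the form~$Y[1/x_i]$.  The module $\Gamma_J X$ depends only on the radical
of~$J$, and there is a strongly convergent spectral sequence of
$\pi_*(R)$-modules
\begin{equation} \label{eq:lcss}
E_2^{s,t} = H^s_J(\pi_*(X))_t \Longrightarrow \pi_{t-s}(\Gamma_J X) \,,
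\end{equation}
with $0 \le s \le d$ and $d_r$ of bidegree $(r,r-1)$,
see~\cite[\S3]{GM95}.  For a $\pi_*(R)$-module~$L$ we write $\Gamma_x L$
and $L/x^\infty$ for the kernel and cokernel of $L \to L[1/x]$.  Recall
that the local cohomology of a polynomial ring $K[y_1, \dots, y_e]$ at
$(y_1, \dots, y_e)$ is concentrated in cohomological degree~$e$, where it
is $K$-free on the monomials with all exponents negative.

\subsection{Brown--Comenetz and Anderson duality}

Let $I$ and $I_{\bQ_p}$ be the $S_p$-modules representing
$\Hom_{\bZ_p}(\pi_*(-), \bQ_p/\bZ_p)$ and $\Hom_{\bZ_p}(\pi_*(-), \bQ_p)$,
and let $I_{\bZ_p}$ be the homotopy fibre of $I_{\bQ_p} \to I$.  We write
$IX = F_{S_p}(X,I)$, and similarly in the other two cases.  For each
$R$-module~$X$ there is a homotopy fibre sequence of $R$-modules
\begin{equation} \label{eq:fib}
\Sigma^{-1} IX \longto I_{\bZ_p} X \longto I_{\bQ_p} X \,,
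\end{equation}
and for each $S_p$-module~$X$ there is a natural short exact sequence
\begin{equation} \label{eq:uct}
0 \to \Ext_{\bZ_p}(\pi_{t-1}(X), \bZ_p) \longto \pi_{-t}(I_{\bZ_p} X)
  \longto \Hom_{\bZ_p}(\pi_t(X), \bZ_p) \to 0 \,.
\end{equation}
Here $\pi_0(I_{\bZ_p}) = \bZ_p$, and the surjection takes a map
$X \to \Sigma^t I_{\bZ_p}$ to its effect on~$\pi_t$.

\section{Gorenstein duality} \label{sec:gor}

In this section $R$ is a connective commutative $S_p$-algebra with
$\pi_0(R) = \bZ_p$, and $R \to k = H\bZ_p$ is its zeroth Postnikov
section, which is a map of commutative $S_p$-algebras.

\subsection{Top homotopy groups}

\begin{lemma} \label{lem:top}
Let $X$ be an $R$-module with $\pi_i(X) = 0$ for $i > n$.  Then the natural
map $F_R(k,X) \to X$ induces an isomorphism on~$\pi_i$ for $i \ge n$.  In
particular, if $X$ is bounded above and $F_R(k,X) \simeq *$, then
$X \simeq *$.
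\end{lemma}

\begin{proof}
The cofibre of the map is $F_R(\tau_{\ge1} R, X)$.  Since $\tau_{\ge1} R$
can be built from $R$-cells of dimension~$\ge 1$, the homotopy of this
cofibre vanishes in degrees~$\ge n$.
\end{proof}

\subsection{Regular implies Gorenstein}

\begin{proposition} \label{prop:gor}
Suppose that each $\pi_n(R)$ is finitely generated over~$\bZ_p$, and that
$k$ is small as an $R$-module.  Then $F_R(k,R) \simeq \Sigma^a k$ for some
integer~$a$.
\end{proposition}

\begin{proof}
Let $V$ be the $k$-module $F_R(k,R)$.  Its underlying $R$-module is the
dual of~$k$, so biduality and coextension of scalars give equivalences of
$R$-modules
$$
k \simeq F_R(V,R) \simeq F_k(V, F_R(k,R)) = F_k(V,V) \,.
$$
Since $V$ is small over~$R$, each $\pi_n(V)$ is finitely generated over the
principal ideal domain~$\bZ_p$.  As a $k$-module, $V$ is therefore a wedge
of suspensions of modules of the form $k$ or~$k/p^e$, with $e \ge 1$.  A
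summand of the second kind would contribute torsion to
$\pi_0 F_k(V,V) \cong \bZ_p$, and two summands of the first kind would make
its rank at least two.  As $V$ is nontrivial, it is a single suspension
of~$k$.
\end{proof}

\begin{theorem} \label{thm:general}
Let $J = (x_1, \dots, x_d) \subset \pi_*(R)$ be generated by classes of
positive even degree.  Suppose that
\begin{enumerate}
\item $\pi_*(R)$ is a finitely generated $\bZ_p[x_1, \dots, x_d]$-module,
and
\item $k$ is small as an $R$-module.
\end{enumerate}
Then, for some integer~$a$, there are equivalences of $R$-modules
$$
\Gamma_J R \simeq \Sigma^a I_{\bZ_p} R
\qquad\text{and}\qquad
\Gamma_{(p)+J} R \simeq \Sigma^{a-1} IR \,.
$$
If $\pi_*(R)[1/p] = \bQ_p[y_1, \dots, y_e]$ is polynomial, then
$a = - \sum_{i=1}^e (|y_i|+1)$.
\end{theorem}

\begin{proof}
A finitely generated graded $\bZ_p[x_1, \dots, x_d]$-module has a finite
resolution by finitely generated free modules, so its local cohomology
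at~$J$ is bounded above.  Hence $\Gamma_J R$ is bounded above, by (1)
and~\eqref{eq:lcss}.  Since $k[1/x_i] \simeq *$, the functor $F_R(k,-)$
vanishes on each module of the form~$Y[1/x_i]$.  With
Proposition~\ref{prop:gor} this gives
$$
F_R(k, \Gamma_J R) \simeq F_R(k,R) \simeq \Sigma^a k \,.
$$
By Lemma~\ref{lem:top}, the highest nonzero homotopy group of $\Gamma_J R$
is $\pi_a(\Gamma_J R) \cong \bZ_p$.

Use~\eqref{eq:uct} to choose an $S_p$-module map
$\Gamma_J R \to \Sigma^a I_{\bZ_p}$ that is an isomorphism on~$\pi_a$, and
let
$$
\phi \colon \Gamma_J R \longto \Sigma^a I_{\bZ_p} R
$$
be the adjoint $R$-module map.  The sequence~\eqref{eq:uct} also shows that
$I_{\bZ_p} R$ has no homotopy in positive degrees, that
$I_{\bZ_p} R \to I_{\bZ_p}$ is an isomorphism on~$\pi_0$, and that the
homotopy of $F_R(k, I_{\bZ_p} R) \simeq I_{\bZ_p} k$ is concentrated in
degree~$0$.  Thus $\pi_a(\phi)$ is an isomorphism, and the source and
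target of $F_R(k,\phi)$ have homotopy only in degree~$a$.  In that degree
Lemma~\ref{lem:top} identifies the induced homomorphism with~$\pi_a(\phi)$,
so $F_R(k,\phi)$ is an equivalence.  The cofibre of~$\phi$ is bounded
above, hence is trivial by the same lemma.

For the second equivalence, apply $\Gamma_p$ to the first.  We have
$\Gamma_p I_{\bZ_p} R \simeq \Sigma^{-1} IR$ by~\eqref{eq:fib}, because $p$
acts invertibly on $I_{\bQ_p} R$, while $\pi_*(IR)$ is $p$-power torsion
by~(1).

Finally, $a$ is also the top degree of $\pi_*(\Gamma_J R)[1/p] =
\pi_*(\Gamma_J(R[1/p]))$.  In the polynomial case, (1) implies that the
ideal generated by~$J$ in $\pi_*(R)[1/p]$ has radical $(y_1, \dots, y_e)$.
The spectral sequence~\eqref{eq:lcss} for $R[1/p]$ is then concentrated on
the line $s=e$, and its top class $1/(y_1 \cdots y_e)$ has topological
degree $- e - \sum_i |y_i|$.
\end{proof}

\subsection{Local cohomology theorems for $ko$ and $\tmf$}
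\label{subsec:kotmf}

Let $(R,J)$ be $(ko, (B))$ or $(\tmf, (B,M))$.  We use the following
standard facts.

\begin{itemize}
\item[(a)]
$\pi_*(ko)$ is a finitely generated $\bZ_p[B]$-module, and $\pi_*(\tmf)$ is
a finitely generated $\bZ_p[B,M]$-module.  For $ko$ this is Bott
periodicity.  For $\tmf$ at $p \ge 5$ it is clear from
$\pi_*(\tmf) = \bZ_p[c_4,c_6]$ and $1728 \Delta = c_4^3 - c_6^2$.  For
$p \in \{2,3\}$ see \cite[Thms.~9.26, 9.27, Lem.~13.16, Thm.~13.18]{BR21}.

\item[(b)]
There is a commutative $R$-algebra~$T$, equivalent as an $R$-module to the
smash product of~$R$ with a finite complex, such that $\pi_*(T)$ is
polynomial over~$\bZ_p$ on finitely many generators.  For $ko$ take
$T = ku$, by Wood's theorem \cite[Lem.~4.1.2]{BG10}.  For $\tmf$ take
$T = \tmf_1(3)$ at $p=2$ and $T = \tmf_1(2) = \tmf_0(2)$ at $p=3$, by
Hopkins--Mahowald and Mathew~\cite[Thm.~1.2, \S4]{Mat16}, and take
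$T = \tmf$ at $p \ge 5$.

\item[(c)]
$\pi_*(ko)[1/p] = \bQ_p[A]$ and $\pi_*(\tmf)[1/p] = \bQ_p[c_4,c_6]$, where
$|A| = 4$, $|c_4| = 8$ and $|c_6| = 12$, see~\cite[Ch.~13]{DFHH14}.
\end{itemize}

Let $\fn_0 \subset \pi_*(R)$ be the ideal of classes of positive degree,
and let $\fn_p = (p) + \fn_0$.  By~(a), these are the radicals of $J$ and
$(p) + J$.

\begin{theorem} \label{thm:main}
At every prime~$p$ there are $ko$-module equivalences
\begin{align*}
\Gamma_{\fn_0} ko = \Gamma_B ko &\simeq \Sigma^{-5} I_{\bZ_p}(ko) \\
\Gamma_{\fn_p} ko = \Gamma_{(p,B)} ko &\simeq \Sigma^{-6} I(ko)
\end{align*}
and $\tmf$-module equivalences
\begin{align*}
\Gamma_{\fn_0} \tmf = \Gamma_{(B,M)} \tmf
  &\simeq \Sigma^{-22} I_{\bZ_p}(\tmf) \\
\Gamma_{\fn_p} \tmf = \Gamma_{(p,B,M)} \tmf
  &\simeq \Sigma^{-23} I(\tmf) \,.
\end{align*}
All four modules are bounded above.  Their homotopy groups are Noetherian
$\bZ_p$-modules in the case of~$\fn_0$, and Artinian ones in the case
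of~$\fn_p$.
\end{theorem}

\begin{proof}
Coning off the polynomial generators of $\pi_*(T)$ gives a module that is
small over~$T$, hence over~$R$ by~(b).  Its homotopy is $\bZ_p$ in
degree~$0$, so the unit map from~$R$ identifies it with~$k$.  In view
of~(a), Theorem~\ref{thm:general} applies.  By~(c) the shift is $-5$
for~$ko$, and $-9-13 = -22$ for~$\tmf$.  The final assertions can be read
off from the right hand sides.
\end{proof}

\begin{remark}
The theorem is also stated in~\cite[\S4.2]{BGR21} with Miller's finite
acyclisation $C^f_n R = C^f_n S \wedge R$ in place of $\Gamma_{\fn_p} R$,
where $n=1$ for~$ko$ and $n=2$ for~$\tmf$.  The translation does not
involve duality, and goes as follows.  Since $R$ has fp-type~$n$
\cite{MR99}, the total homotopy of $R \wedge W$ is finite for each finite
spectrum~$W$ of type~$>n$.  These modules build $C^f_n R$, so
$\Gamma_{\fn_p} C^f_n R \simeq C^f_n R$.  On the other hand,
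$\Gamma_{\fn_p} R$ is rationally trivial and bounded above, hence is
acyclic for the telescopes of $v_i$-self maps with $0 \le i \le n$.
By~\cite{Mil92} this means that
$C^f_n \Gamma_{\fn_p} R \simeq \Gamma_{\fn_p} R$.  The two functors
commute, so $C^f_n R \simeq \Gamma_{\fn_p} R$.
\end{remark}

\section{Topological $K$-theory} \label{sec:ko}

The proof of the duality theorems is now complete, and we turn to the
spectral sequences.  For $ko$ at $p=2$, the class $B$ acts injectively on
$\pi_*(ko)$.  Hence \eqref{eq:lcss} is concentrated in $s=1$ for the
ideal~$(B)$, and in $s \in \{1,2\}$ for the ideal~$(2,B)$, and neither
spectral sequence has any differentials.  In the second case the abutment
is the Pontryagin dual of $\pi_{-6-*}(ko)$.  Its filtration~$2$ subgroup is
divisible, with quotient of exponent~$2$, so it is a direct summand and
equals the annihilator of the torsion in $\pi_*(ko)$.  The hidden
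$\eta$-extensions are therefore the transposes of the products
$B^{j-1} \mapsto \eta B^{j-1}$, namely
$\eta \cdot \eta^2/B^j = A/2B^j$ for $j \ge 1$.

\section{Topological modular forms} \label{sec:tmf}

Let $(p,m) = (2,8)$ or $(3,3)$, so that $|M| = 24m$.  Put
$e_i = m/\gcd(i,m)$.  Congruences are modulo~$24$ unless otherwise stated,
and $\doteq$ denotes equality up to a $p$-adic unit.

\subsection{The $E_2$-terms}

We need the following part of the calculation of $\pi_*(\tmf)$.

\begin{theorem}[{\cite[Thms.~9.26, 9.27, Lem.~13.16, Thm.~13.18]{BR21}}]
\label{thm:pi}
There is a $\bZ_p[B,M]$-module isomorphism
$\pi_*(\tmf) \cong N_* \otimes \bZ[M]$, where $N_*$ is the direct sum of
the following $\bZ_p[B]$-modules.
\begin{enumerate}
\item
A finite module $\Gamma_B N_*$, annihilated by~$B^2$.  It is zero in
degrees~$\equiv -1$.  In degrees~$\equiv 3$ it consists of cyclic groups of
order $e_{m-1-i}$, generated by classes $\nu_i$ of degree $24i+3$, for
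$0 \le i \le m-2$.
\item
The modules $\bZ_p[B]\{D_i, B_i, C_i\}/(B D_i - e_i B_i)$ for
$0 \le i < m$, with generators in degrees $24i$, $24i+8$ and $24i+12$.
Here $D_0 = 1$ and $B_0 = B$.
\item
For $p=2$, a finitely generated free $\bZ/2[B]$-module, concentrated in
degrees congruent to $1$ or~$2$ modulo~$8$.
\end{enumerate}
In particular, $\pi_t(\tmf) = 0$ for $t \equiv -1$.
\end{theorem}

\begin{notation}
Let
$$
P = \Gamma_B N_* \otimes \bZ[M]/M^\infty
\qquad\text{and}\qquad
Q = N_*/B^\infty \otimes \bZ[M]/M^\infty \,.
$$
Following~\cite{BGR21}, let $\Theta N_* \subset \Gamma_B N_*$,
$\Theta \subset \Gamma_B \pi_*(\tmf)$ and $\Theta P \subset P$ denote the
parts in degrees~$\not\equiv 3$.  The rest of~$P$ is generated by the
classes $\nu_i/M^j$ with $j \ge 1$.
\end{notation}

\begin{lemma} \label{lem:E2}
The local cohomology of $\pi_*(\tmf)$ at $(B,M)$ consists of $P$ and~$Q$,
for $s = 1$ and~$2$.  At $(p,B,M)$ it consists of $P$, $\Gamma_p Q$ and
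$Q/p^\infty$, for $s = 1$, $2$ and~$3$.  Moreover:
\begin{enumerate}
\item
$Q$ is $B$-divisible, and concentrated in degrees $0$, $1$, $2$ and~$4$
modulo~$8$.
\item
$\Gamma_p Q$ has finite exponent, and $\Gamma_p Q / B^2 \Gamma_p Q$ is
concentrated in degrees~$\equiv 0$.
\item
In the degree of $C_i/BM^j$, the kernels of~$B^2$ on $Q$ and on
$Q/p^\infty$ are $\bZ_p\{C_i/BM^j\}$ and $\bQ_p/\bZ_p\{C_i/BM^j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take local cohomology at $M$, $B$ and~$p$ in turn, using the short exact
sequences
$0 \to H^{s-1}_J/x^\infty \to H^s_{(x)+J} \to \Gamma_x H^s_J \to 0$ and the
fact that $P$ is $p$-power torsion.  By Theorem~\ref{thm:pi}, $Q$ is the
sum of a $B$-divisible $\bZ/2[B]$-module in degrees $1$ and~$2$ modulo~$8$
(if $p=2$) and the $\bZ_p$-module generated by the classes $B_i/B^b M^j$
and $C_i/B^b M^j$, for $0 \le i < m$ and $b, j \ge 1$, subject only to
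$e_i \cdot B_i/BM^j = 0$.  This gives (1) and~(2).  The degree
of~$C_i/BM^j$ is $24(i-mj)+4$, which determines $i$ and~$j$.  Every other
generator in that degree has the form $C_{i'}/B^b M^{j'}$ with $b \ge 4$,
and $B^2$ takes these to distinct generators.  This gives~(3).
\end{proof}

\subsection{$(p,B,M)$-local cohomology of $\tmf$}

Let $X = \pi_*(\Gamma_{(p,B,M)} \tmf)$, and let
$F^3 \subset F^2 \subset F^1 = X$ be its local cohomology filtration.
Theorem~\ref{thm:main} gives an isomorphism of $\pi_*(\tmf)$-modules
$$
X_* \cong \Hom_{\bZ_p}(\pi_{-23-*}(\tmf), \bQ_p/\bZ_p) \,.
$$
We write $L^\perp \subset X$ for the annihilator of a graded subgroup
$L \subset \pi_*(\tmf)$.  Since $\bQ_p/\bZ_p$ is injective,
$rX = (\ker r)^\perp$ for each homogeneous $r \in \pi_*(\tmf)$.

\begin{theorem} \label{thm:pBM}
The $(p,B,M)$-local cohomology spectral sequence for $\tmf$ has
differentials
$$
d_2(\nu_i/M^j) \doteq C_i / e_{m-1-i} B M^j
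$$
for $0 \le i \le m-2$ and $j \ge 1$.  The differential vanishes
on~$\Theta P$, and $E_3 = E_\infty$.  There are no hidden additive
extensions.  The filtration of the abutment is given by
$$
F^2 = \Theta^\perp
\qquad\text{and}\qquad
F^3 = (\Gamma_p \pi_*(\tmf))^\perp \,,
$$
so the hidden multiplicative extensions are the transposes of the products
that pass between the layers of
$\Theta \subset \Gamma_p \pi_*(\tmf) \subset \pi_*(\tmf)$.
\end{theorem}

\begin{proof}
The only possible differential is $d_2 \colon P \to Q/p^\infty$.  Thus
$X/F^2$ is its kernel, $F^2/F^3$ is $\Gamma_p Q$, and $F^3$ is its
cokernel, with degrees lowered by $1$, $2$ and~$3$, respectively.  By
duality $X_n = 0$ for $n \equiv 2$, so $d_2$ is injective on the group
generated by $\nu_i/M^j$.  The image is annihilated by~$B^2$, and
Lemma~\ref{lem:E2}(3) gives the stated formula.

The subgroup $F^3$ is $p$-divisible and $X/F^3$ has finite exponent.  Hence
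$F^3 = p^c X = (\Gamma_p \pi_*(\tmf))^\perp$ for large~$c$.  Next,
$B^2 F^2 \subset B^2 X \subset F^2$, because $B^2 P = 0$.  Since $F^3$ is
$B$-divisible, Lemma~\ref{lem:E2}(2) shows that these inclusions are
equalities in degrees $n \not\equiv -2$.  In those degrees
$F^2 = (\ker B^2)^\perp = \Theta^\perp$, as $-23-n \not\equiv 3$.  For
$n \equiv -2$ we have $P_{n+1} = 0$ and $\Theta_{-23-n} = 0$, so that both
$F^2$ and $\Theta^\perp$ are all of~$X_n$.

It follows that $\ker(d_2) \subset \Theta P$ is Pontryagin dual
to~$\Theta$, up to a shift.  In any $24m$ consecutive and sufficiently
negative degrees, both $\ker(d_2)$ and $\Theta P$ therefore have total
order $|\Theta N_*|$, and so they agree there.  Multiplying by powers
of~$M$, we find that $\ker(d_2) = \Theta P$ in all degrees.

Finally, the inclusions
$\Theta \subset \Gamma_p \pi_*(\tmf) \subset \pi_*(\tmf)$ split additively
by Theorem~\ref{thm:pi}, hence so does the dual filtration of~$X$.
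\end{proof}

\begin{example} \label{ex:hidden}
At $p=3$ the group $\Gamma_B N_*$ has $\bZ/3$-basis $\nu = \nu_0$, $\beta$,
$\nu\beta$, $\beta^2$, $\nu_1$, $\beta^3$, $\nu_1\beta$, $\beta^4$, where
$|\beta| = 10$ and $\nu \nu_1 \doteq \beta^3$~\cite[Ch.~13]{BR21}.  Since
$\nu^2 = 0$, this forces $\nu D_1 = 0$.  For degree reasons, the only
$\nu$-multiplications between layers are then $1 \mapsto \nu$ and
$\nu_1 \mapsto \pm\beta^3$, times powers of~$M$.  Their transposes are
$$
\nu \cdot B_2/BM^j \doteq C_2/3BM^j
\qquad\text{and}\qquad
\nu \cdot \beta^2/M^j \doteq B_1/BM^j \,.
$$
At $p=2$ the same rule turns the $\eta$- and $\nu$-multiplications
of~\cite[\S9.2]{BR21} into the hidden extensions, which are charted
in~\cite{BGR21}.  For instance, $\nu \nu_6$ generates
$\Theta_{150} \cong \bZ/8$, and the transpose of this product is
$\nu \cdot \bar\kappa/M^j \doteq B_1/BM^j$.
\end{example}

\subsection{$(B,M)$-local cohomology of $\tmf$}

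Let $Y = \pi_*(\Gamma_{(B,M)} \tmf)$.

\begin{theorem}
The $(B,M)$-local cohomology spectral sequence for $\tmf$ collapses to
short exact sequences
$$
0 \to Q_{n+2} \longto Y_n \longto P_{n+1} \to 0 \,,
$$
which split for $n \not\equiv 2$.  In the remaining degrees there are
hidden additive extensions
$$
e_{m-1-i} \cdot \nu_i/M^j \doteq C_i/BM^j
$$
for $0 \le i \le m-2$ and $j \ge 1$.  The hidden $\eta$- and
$\nu$-extensions are those of Theorem~\ref{thm:pBM} that go from
filtration~$1$ to filtration~$2$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:E2} gives the short exact sequences.  Let $n \equiv 2$ be
the topological degree of $\nu_i/M^j$.  Then
$Y_n \cong \pi_{n+22}(I_{\bZ_p} \tmf)$ is torsion free, because the
$\Ext$-term in~\eqref{eq:uct} vanishes.  Since $Q$ is $B$-divisible,
passing to kernels of~$B^2$ gives a short exact sequence
$$
0 \to \bZ_p\{C_i/BM^j\} \longto \ker(B^2 | Y_n)
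  \longto \bZ/e_{m-1-i}\{\nu_i/M^j\} \to 0 \,.
$$
The middle term is torsion free, hence isomorphic to~$\bZ_p$, which is the
asserted extension.

The natural map $X \to Y$ respects the filtrations, and on $E_\infty$-terms
it gives the inclusions $\Theta P \subset P$ and $\Gamma_p Q \subset Q$.
Hence it embeds $X/F^3$ as a filtered submodule of~$Y$.  For
$n \not\equiv 2$ the composite $X_n \to Y_n \to P_{n+1}$ is split
surjective by Theorem~\ref{thm:pBM}.  This proves the splitting, and
identifies the hidden extensions on~$\Theta P$ with those in~$X/F^3$.
There are no hidden $\eta$- or $\nu$-extensions on multiples of
$\nu_i/M^j$, since their targets would lie in~$Q$ in degrees $5$ or~$7$
modulo~$8$.
\end{proof}

\begin{thebibliography}{DFHH14}

\bibitem[AIL10]{AIL10}
L.~L. Avramov, S.~B. Iyengar and J.~Lipman,
\emph{Reflexivity and rigidity for complexes, I: Commutative rings},
Algebra Number Theory \textbf{4} (2010), 47--86.

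\bibitem[BDS16]{BDS16}
P.~Balmer, I.~Dell'Ambrogio and B.~Sanders,
\emph{Grothendieck--Neeman duality and the Wirthm\"uller isomorphism},
Compos. Math. \textbf{152} (2016), 1740--1776.

\bibitem[BHV18]{BHV18}
T.~Barthel, D.~Heard and G.~Valenzuela,
\emph{Local duality for structured ring spectra},
J. Pure Appl. Algebra \textbf{222} (2018), 433--463.

\bibitem[BL14]{BL14}
C.~Barwick and T.~Lawson,
\emph{Regularity of structured ring spectra and localization in
$K$-theory}, arXiv:1402.6038.

\bibitem[BG10]{BG10}
R.~R. Bruner and J.~P.~C. Greenlees,
\emph{Connective real $K$-theory of finite groups},
Math. Surveys Monogr., vol.~169, Amer. Math. Soc., 2010.

\bibitem[BGR21]{BGR21}
R.~R. Bruner, J.~P.~C. Greenlees and J.~Rognes,
\emph{The local cohomology spectral sequence for topological modular
forms}, arXiv:2107.02272.

\bibitem[BR21]{BR21}
R.~R. Bruner and J.~Rognes,
\emph{The Adams spectral sequence for topological modular forms},
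Math. Surveys Monogr., vol.~253, Amer. Math. Soc., 2021.

\bibitem[DFHH14]{DFHH14}
C.~L. Douglas, J.~Francis, A.~G. Henriques and M.~A. Hill (eds.),
\emph{Topological modular forms},
Math. Surveys Monogr., vol.~201, Amer. Math. Soc., 2014.

\bibitem[DGI06]{DGI06}
W.~G. Dwyer, J.~P.~C. Greenlees and S.~Iyengar,
\emph{Duality in algebra and topology},
Adv. Math. \textbf{200} (2006), 357--402.

\bibitem[GM95]{GM95}
J.~P.~C. Greenlees and J.~P. May,
\emph{Completions in algebra and topology},
Handbook of algebraic topology, North-Holland, 1995, pp.~255--276.

\bibitem[GS18]{GS18}
J.~P.~C. Greenlees and V.~Stojanoska,
\emph{Anderson and Gorenstein duality},
Geometric and topological aspects of the representation theory of finite
groups, Springer, 2018; arXiv:1705.02664.

\bibitem[Har66]{Har66}
R.~Hartshorne,
\emph{Residues and duality},
Lecture Notes in Math., vol.~20, Springer, 1966.

\bibitem[Lur18]{Lur18}
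J.~Lurie,
\emph{Spectral algebraic geometry}, book draft, 2018.

\bibitem[MR99]{MR99}
M.~Mahowald and C.~Rezk,
\emph{Brown--Comenetz duality and the Adams spectral sequence},
Amer. J. Math. \textbf{121} (1999), 1153--1177.

\bibitem[Mat16]{Mat16}
A.~Mathew,
\emph{The homology of tmf},
Homology Homotopy Appl. \textbf{18} (2016), no.~2, 1--29.

\bibitem[Mil92]{Mil92}
H.~Miller,
\emph{Finite localizations},
Bol. Soc. Mat. Mexicana (2) \textbf{37} (1992), 383--389.

\bibitem[PW25]{PW25}
T.~Peirce and J.~Williamson,
\emph{Duality in tensor-triangular geometry via proxy-smallness},
arXiv:2510.24415.

\bibitem[Sto12]{Sto12}
V.~Stojanoska,
\emph{Duality for topological modular forms},
Doc. Math. \textbf{17} (2012), 271--311.

\end{thebibliography}

\end{document}
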